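\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{fullpage}

\title{A short proof of the entropy estimates for diagonal operators\\ on Orlicz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
Let $\ell_{M_1}$ and $\ell_{M_2}$ be Orlicz sequence spaces with $M_1(t^{1/p})$ and $M_2(t^{1/p})$ convex, where $0<p\leq 1$. Kaewtem and Netrusov determined, up to constants, the $k$th entropy number of a diagonal operator from $\ell_{M_1}$ to $\ell_{M_2}$ whose diagonal is non-increasing and begins with $k$ equal terms, under a monotonicity condition on the fundamental functions. We deduce both of their estimates from one elementary count of integer sequences. The proof is self-contained and gives the better constants $360^{-1/p}$ and $(10/p)^{1/p}$, which are optimal apart from the values $360$ and $10$.
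\end{abstract}

\section{Introduction}

Let $T:X\to Y$ be a bounded linear operator between real quasi-Banach spaces, and let $k\in\N$. The {\it entropy number} $e_k(T)$ is the infimum of all $\varepsilon>0$ for which $2^{k-1}$ closed balls of radius $\varepsilon$ in $Y$ suffice to cover the image of the closed unit ball $B_X$. An account of these numbers and of their uses is given in \cite{ET}.

For embeddings between finite-dimensional $\ell_p$-spaces, the order of $e_k$ was found by Sch\"utt \cite{Sch}. The quasi-Banach case is treated in \cite{EN98,ET,GL,Ku}; see also the survey \cite{KV} and, for Lorentz spaces, \cite{PSV}. Edmunds and Netrusov \cite{EN11} passed from embeddings to diagonal operators $T_\alpha:(x_i)\mapsto(\alpha_ix_i)$ acting from $\ell_p$ to $\ell_q$, $p<q$, where
\begin{equation}\label{flat}
\alpha_1=\dots=\alpha_k\geq\alpha_{k+1}\geq\dots\geq 0 .
\end{equation}

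Kaewtem and Netrusov (\cite{KN}, Theorem 4.1) extended this work to Orlicz spaces. Suppose that $M_1(t^{1/p})$ and $M_2(t^{1/p})$ are Orlicz functions, $0<p\leq1$, and that the quotient $\varphi_{M_1}/\varphi_{M_2}$ of the fundamental functions is non-decreasing. Their theorem says that (\ref{flat}) implies
\begin{equation}\label{KN}
c_1(p)\,\Theta(k)\leq e_k(T_\alpha:\ell_{M_1}\to\ell_{M_2})\leq c_2(p)\,\Theta(k),
\end{equation}
where
\begin{equation}\label{Theta}
\Theta(k):=\max_{k\leq n\leq 2^{k-1}}\alpha_n\,
\frac{\varphi_{M_2}(k/\log(2n/k))}{\varphi_{M_1}(k/\log(2n/k))},
\end{equation}
$c_2(p)=4\left(2^{19}p^{-1}\log^2(24/p)\right)^{1/p}$ and $c_1(p)=1/(4c_2(p))$.

The only earlier proof of (\ref{KN}) known to us is the original one. It first estimates $e_n(id:\ell_{M_1}^n\to\ell_{M_2}^n)$ by means of weak $\ell_p$-balls and a count of nested families of sets. For the upper estimate, the coordinates are then divided into blocks, and finite-dimensional nets are combined with the help of a combinatorial lemma from \cite{EN11}. The lower estimate uses a separated family of sets when $n/k$ is large, and a factorisation through the finite-dimensional upper estimate otherwise.

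Here we prove (\ref{KN}), under the same hypotheses, with
\[
c_1(p)=360^{-1/p}\qquad\text{and}\qquad c_2(p)=(10/p)^{1/p}
\]
(see Theorem \ref{main}). All the steps just described are replaced by Lemma \ref{count}, which states that a certain set $Z$ of integer sequences, depending only on $k$, has at most $2^{k-1}$ elements. Rounding to a suitable grid sends the unit ball into $Z$, and this gives the upper estimate. On the other hand, among more than $2^{k-1}$ integer sequences there are two whose difference lies outside $Z$, and this gives the lower estimate. No earlier result on entropy numbers is needed.

Several of the ideas are borrowed. The thresholds $\delta_i$ and the inequality (\ref{small}) for small coordinates are coordinatewise versions of those in the proof of Lemma 3.13 of \cite{KN}, which builds on \cite{EN11}. Constructing nets by rounding coefficients is classical (see, for instance, \cite{Do}), and so is counting lattice points by a generating function (see \cite{MO}). Sparse test vectors are the usual source of lower estimates (see \cite{Sch,Ku}), and our pigeonhole step is a form of the Gilbert--Varshamov argument. What is added here is the weighted set $Z$, which deals with all coordinates and with both estimates at once.

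\section{Definitions and notations}

Throughout, $0<p\leq1$, $\log$ means $\log_2$, and $\sharp A$ is the cardinality of $A$. By an {\it Orlicz function} we mean a convex increasing homeomorphism of $[0,1]$ onto itself.

\begin{defn}
Suppose that $N(t)=M(t^{1/p})$ is an Orlicz function, and put $M(t)=\infty$ for $t>1$. The {\it Orlicz sequence space} $\ell_M$ consists of the real sequences $x$ for which
\[
\|x\|_{M}:=\inf\Big\{\varrho>0:\sum_{i=1}^\infty M(|x_i|/\varrho)\leq1\Big\}
\]
is finite. Its {\it fundamental function} is $\varphi_M(t):=1/M^{-1}(1/t)$, $t\geq1$.
\end{defn}

Thus $\|x\|_M\leq1$ exactly when $\sum_i M(|x_i|)\leq1$, the quantity $\|x\|_M$ is non-decreasing in each $|x_i|$, and the characteristic function of a set of $m\geq1$ points has norm $\varphi_M(m)$. Since $\|x\|_M^p=\|(|x_i|^p)\|_N$ and $\|\cdot\|_N$ is a norm, we have $\|x+y\|_M^p\leq\|x\|_M^p+\|y\|_M^p$. We shall also use the inequalities
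\begin{align}
M(\lambda u)&\leq\lambda^pM(u)&&\text{for }\lambda,u\in[0,1],\label{convex}\\
\varphi_M(s)&\leq C^{1/p}\varphi_M(t)&&\text{for }s,t,C\geq1\text{ with }s\leq Ct.\label{growth}
\end{align}
The first follows from the convexity of $N$. It gives $M(C^{-1/p}/\varphi_M(t))\leq1/(Ct)\leq1/s$, and applying $M^{-1}$ yields the second.

In what follows, $M_1(t^{1/p})$ and $M_2(t^{1/p})$ are Orlicz functions and $k\in\N$ is fixed. We write
\[
R(t):=\frac{\varphi_{M_2}(t)}{\varphi_{M_1}(t)}\quad(t\geq1),\qquad
w_i:=\max\{1,\log(2i/k)\}\quad(i\in\N).
\]

\section{A preliminary result}

\begin{lem}\label{count}
For $z\in\Z^{\N}$ let $H(z):=\sum_{i=1}^\infty w_i\log(1+|z_i|)$. Then the set
\[
Z:=\{z\in\Z^{\N}:H(z)\leq k/10\}
\]
has at most $2^{k-1}$ elements.
\end{lem}

\begin{proof}
Each non-zero coordinate contributes at least $1$ to $H(z)$. Hence the elements of $Z$ have finite support, and $Z=\{0\}$ if $k<10$. Let $k\geq10$. Comparing sums with integrals, we find that
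\[
\sum_{m=2}^\infty m^{-4w_i}\leq2^{-4w_i}\sum_{m=2}^\infty\Big(\frac2m\Big)^4\leq2\cdot2^{-4w_i},
\qquad
\sum_{i=1}^\infty2^{-4w_i}=\frac1{16}\Big(k+\sum_{i>k}\Big(\frac ki\Big)^4\Big)\leq\frac k{12}.
\]
As $2^{-4H(z)}=\prod_i(1+|z_i|)^{-4w_i}$, it follows that
\[
2^{-2k/5}\,\sharp Z\leq\sum_{z\in Z}2^{-4H(z)}
\leq\prod_{i=1}^\infty\Big(1+2\sum_{m=2}^\infty m^{-4w_i}\Big)
\leq\exp\Big(4\sum_{i=1}^\infty2^{-4w_i}\Big)\leq e^{k/3}\leq2^{k/2}.
\]
Therefore $\sharp Z\leq2^{9k/10}\leq2^{k-1}$.
\end{proof}

\section{Main result and a consequence}

\begin{thm}\label{main}
Suppose that $\varphi_{M_1}/\varphi_{M_2}$ is non-decreasing and that $(\alpha_i)_{i=1}^\infty$ satisfies {\rm(\ref{flat})}. Then, with $\Theta(k)$ given by {\rm(\ref{Theta})},
\[
360^{-1/p}\,\Theta(k)\leq e_k(T_\alpha:\ell_{M_1}\to\ell_{M_2})\leq(10/p)^{1/p}\,\Theta(k).
\]
\end{thm}

\begin{proof}
{\it The lower estimate.} We prove slightly more, namely that
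\begin{equation}\label{lower}
e_k(T_\alpha)\geq360^{-1/p}\alpha_nR(k/w_n)\qquad\text{for }k\leq n\leq k2^{k-1}.
\end{equation}
Fix such an $n$, and put $t=k/w_n\geq1$ and $s=\lceil2k/\log(4n/k)\rceil$. Then $s\leq k$ and $s\leq2t+1\leq3t$. Let $S$ be the set of sequences which have exactly $s$ non-zero coordinates, all among the first $n$ and all in $\{\pm1,\pm2\}$. We have
\[
\sharp S=4^s\binom ns\geq\Big(\frac{4n}{s}\Big)^s\geq\Big(\frac{4n}{k}\Big)^s\geq4^k .
\]
By (\ref{growth}), every $u\in S$ satisfies $\|u\|_{M_1}\leq2\varphi_{M_1}(s)\leq\varrho$, where $\varrho:=6^{1/p}\varphi_{M_1}(t)$.

Let $\varepsilon>e_k(T_\alpha)$. Then $T_\alpha(S)$ is covered by $2^{k-1}$ balls of radius $\varrho\varepsilon$, and one of them contains the images of more than $2^{k-1}$ elements of $S$. Subtract a fixed one of these elements from each of them. By Lemma \ref{count}, one of the differences, say $z$, lies outside $Z$. The $p$-triangle inequality gives $\|T_\alpha z\|_{M_2}\leq2^{1/p}\varrho\varepsilon$.

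Let $m$ be the number of non-zero coordinates of $z$. These coordinates are among the first $n$ and have modulus between $1$ and $4$. Hence $k/10<H(z)\leq3mw_n$, so that $t<30m$. Using (\ref{growth}) again, we obtain
\[
\alpha_n\varphi_{M_2}(t)\leq30^{1/p}\alpha_n\varphi_{M_2}(m)\leq30^{1/p}\|T_\alpha z\|_{M_2}
\leq360^{1/p}\varphi_{M_1}(t)\,\varepsilon .
\]
This proves (\ref{lower}).

\medskip
{\it The upper estimate.} If $\Theta(k)=0$, then $\alpha_1=\alpha_k=0$ and $T_\alpha=0$. So we may assume that $\Theta(k)=1$. Put
\[
t_i=k/w_{\min\{i,2^{k-1}\}},\qquad\delta_i=M_1^{-1}(1/t_i),\qquad L=(10/p)^{1/p}.
\]
Here $t_i\geq1$ for all $i$, and $t_i=k/(k-\log k)\leq3$ for $i\geq2^{k-1}$. The inequality $\alpha_iR(t_i)\leq1$ holds for $k\leq i\leq2^{k-1}$ by (\ref{Theta}), and then for all $i$ by (\ref{flat}). It implies that
\begin{equation}\label{small}
M_2(\alpha_iu)\leq M_1(u)\qquad\text{for }0\leq u\leq\delta_i .
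\end{equation}
Indeed, if $0<u\leq\delta_i$, then $u=M_1^{-1}(1/t)$ for some $t\geq t_i$. Since $R$ is non-increasing, $\alpha_iu=\alpha_iR(t)M_2^{-1}(1/t)\leq M_2^{-1}(1/t)$, which is (\ref{small}).

Now let $\|x\|_{M_1}\leq1$, and round $x_i/(L\delta_i)$ towards zero to an integer $z_i$. Then
\[
x_i=L\delta_iz_i+Lr_i,\qquad\text{where}\quad L\delta_i|z_i|\leq|x_i|\quad\text{and}\quad|r_i|\leq\min\{\delta_i,|x_i|\}.
\]
By (\ref{small}), $\sum_iM_2(\alpha_i|r_i|)\leq\sum_iM_1(|x_i|)\leq1$, and so
\[
\big\|T_\alpha x-(L\alpha_i\delta_iz_i)_{i=1}^\infty\big\|_{M_2}\leq L .
\]
In view of Lemma \ref{count}, the estimate $e_k(T_\alpha)\leq L$ will follow once we show that $z\in Z$.

Suppose that $m=|z_i|\geq1$. From $(1+m)^p\leq1+m^p\leq2^{m^p}$ we get $\log(1+m)\leq m^p/p$. Since $\delta_i\leq|x_i|/(Lm)$, the inequality (\ref{convex}) now gives
\[
\frac{10\log(1+|z_i|)}{t_i}\leq(Lm)^pM_1(\delta_i)\leq M_1(|x_i|).
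\]
In particular $t_i\geq10$, so that $i<2^{k-1}$ and $t_i=k/w_i$. Summing over all $i$ with $z_i\neq0$, we conclude that $10H(z)/k\leq1$, as required.
\end{proof}

The introduction of \cite{KN} states the theorem in terms of
\[
\Lambda(k):=\max_{s\in\{1,\dots,k\}}\alpha_{k2^{s-1}}R(k/s).
\]
This form also follows, again with better constants.

\begin{cor}
Under the hypotheses of Theorem \ref{main},
\[
360^{-1/p}\Lambda(k)\leq e_k(T_\alpha:\ell_{M_1}\to\ell_{M_2})\leq(20/p)^{1/p}\Lambda(k).
\]
\end{cor}

\begin{proof}
For the lower estimate take $n=k2^{s-1}$ in (\ref{lower}). For the upper one, let $k\leq n\leq2^{k-1}$ and $s=\lfloor w_n\rfloor\in\{1,\dots,k\}$. Then $k2^{s-1}\leq n$ and $k/w_n\leq k/s\leq2k/w_n$. By (\ref{growth}), $\alpha_nR(k/w_n)\leq2^{1/p}\alpha_{k2^{s-1}}R(k/s)$. Hence $\Theta(k)\leq2^{1/p}\Lambda(k)$.
\end{proof}

\section{Final remarks}

We end by examining the constants. Let $M_1(t)=t^p$ and $M_2(t)=t^q$, where $p\leq q<\infty$, and let $T_\alpha$ be the projection $P_n$ onto the first $n$ coordinates, where $k\leq n\leq2^{k-1}$. In this case $\Theta(k)=(k^{-1}\log(2n/k))^{1/p-1/q}$.

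\begin{rem}
Any constants for which (\ref{KN}) holds in general must satisfy
\[
c_1(p)\leq2^{-1/p}\qquad\text{and}\qquad c_2(p)\geq(2p)^{-1/p}.
\]
\begin{enumerate}
\item Let $q=2p$, let $k\geq8$ be a power of $2$, and let $n=2^{k-1}/k$. Given $x\in B_{\ell_p}$, choose $j\leq n$ for which $a=|x_j|^p$ is largest. Then
\[
\sum_{i\leq n,\ i\neq j}|x_i|^{2p}\leq a(1-a)\leq1/4 .
\]
Moreover, $x_j$ is within $1/k$ of one of $k$ fixed points of $[-1,1]$. Using $nk$ centres with at most one non-zero coordinate each, we therefore get $e_k(P_n)^{2p}\leq1/4+k^{-2p}$. Since $\Theta(k)\to1$ as $k\to\infty$, it follows that $c_1(p)\leq2^{-1/p}$.

\item Let $n=k=\lceil1/p\rceil$. Any covering of $P_n(B_{\ell_p})$ induces a covering of $[-1,1]$ in the first coordinate, so $e_k(P_n)\geq2^{1-k}\geq2^{-1/p}$. Thus $c_2(p)\geq2^{-1/p}k^{1/p-1/q}$, and we let $q\to\infty$.
\end{enumerate}
\end{rem}

\begin{rem}
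The $\ell_\infty$-norm does not exceed the $\ell_q$-norm. Applying Theorem \ref{main} to $P_n$ and letting $q\to\infty$, we therefore obtain
\[
e_k(id:\ell_p^n\to\ell_\infty^n)\leq\Big(\frac{10}{p}\cdot\frac{\log(2n/k)}{k}\Big)^{1/p}
\qquad\text{for }\log2n\leq k\leq n .
\]
So, for this target space, the factor $(\log(2/p))^{1/p}$ can be removed from the upper estimate of Gu\'edon and Litvak \cite{GL}, as quoted in Section 5 of \cite{KN}.
\end{rem}

\end{document}
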